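\documentclass[12pt,fleqn]{article}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\Large Universal divergences of thermodynamic curvature,
and a change of sign for Kerr-Newman black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

The thermodynamic curvature $R$ of a black hole typically diverges at the extremal limit and at limits of stability. I derive the sign and amplitude of both divergences for a general equation of state with any number of fluctuating variables, under explicit nondegeneracy conditions. At the extremal limit, the product of $R$ and the heat capacity tends to $r(r+3)/4$, where $r$ is the rank of the Hessian of the extremal mass. Ruppeiner's correspondence between the Kerr-Newman black hole and the two-dimensional Fermi gas is the case $r=1$, and it requires no fermions. At a limit of stability $T=T_c(\Phi)$, the product $(T-T_c)R$ tends to one quarter of the metric trace of the Hessian of $T_c$. The sign of $R$ there records which way the phase boundary bends. For the Kerr-Newman black hole this corrects the reported result that $R\to+\infty$ along the whole curve of diverging $C_{J,\Phi}$. That curve has an inflection at $|\Phi|\approx0.854$, beyond which $R\to-\infty$ through stable states. I also prove that the full three-dimensional Kerr-Newman curvature is positive, and give a solvable model without fermions which has both kinds of positive divergence.

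\end{abstract}

\noindent
{\bf Suggested PACS Numbers}: 04.70.Dy, 05.40.-a, 05.70.Fh

\section{INTRODUCTION}

The entropy of a Kerr-Newman black hole is a known function of its mass $M$, angular momentum $J$, and charge $Q$. Its Hessian defines a metric, whose curvature scalar $R$ is widely used as a clue to the unknown microscopic theory \cite{Rupp95,Rupp14}. In Weinberg's sign convention, which I use throughout, the sphere and the ideal Bose gas have negative $R$, and the ideal Fermi gas has positive $R$.

Ruppeiner \cite{Rupp08} evaluated $R$ for the Kerr-Newman black hole and reached two main conclusions. One concerns the extremal limit, where the temperature $T\to0$. With any two of $(M,J,Q)$ fluctuating, $RC_{J,Q}\to1$, just as for the two-dimensional (2D) Fermi gas. The other is that $R$ is positive in all stable states, and diverges to $+\infty$ along with the heat capacities $C_{J,\Phi}$ and $C_{\Omega,Q}$. He asked for statistical mechanical models which behave in this way.

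Ruppeiner and Sturzu \cite{RS} later found $R\simeq c/T$ in a largely numerical study of twelve black hole models, each with two fluctuating variables. They left open the general value of $c$, the generality of the product rule, and the reason for one case with negative $c$.

Here, I derive both divergences from general thermodynamics. At the extremal limit,
\begin{equation} RC=\frac{r(r+3)}{4}+O(T), \label{law1}\end{equation}
where $C$ is the heat capacity at constant charges, and $r$ is the rank of the Hessian of the extremal mass with respect to the fluctuating charges. (Angular momenta count as charges.) At a limit of stability $T=T_c(\Phi)$, with $\Phi_i$ the potentials conjugate to the fluctuating charges,
\begin{equation} (T-T_c)\,R\;\to\;\frac{\alpha}{2}\,\gamma^{ij}\frac{\partial^2T_c}{\partial\Phi_i\partial\Phi_j}. \label{law2}\end{equation}
Here, $\gamma^{ij}$ is the inverse of the thermodynamic metric along the boundary. The heat capacity exponent $\alpha$ is $1/2$ at a generic black hole stability limit. Section 3 gives the precise conditions for both laws.

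Equation (\ref{law1}) settles the three questions left in \cite{RS}. Equation (\ref{law2}) confirms the second conclusion of \cite{Rupp08} along the curve of diverging $C_{\Omega,Q}$, but shows that it fails along part of the curve of diverging $C_{J,\Phi}$.

I proceed in four steps. First, I put $R$ in a convenient form and review earlier work. Second, I derive the two laws. Third, I apply them to the Kerr-Newman black hole. Fourth, I turn to other black holes and to ordinary thermodynamics, and construct a model of the kind requested in \cite{Rupp08}.

\section{THERMODYNAMIC RIEMANNIAN GEOMETRY}

This section collects the formulas on which the derivations rest. None of them requires a positive definite metric.

\subsection{Thermodynamic metric}

Let $X^\mu$ be the $n$ fluctuating conserved variables, $S$ the entropy with $k_B=1$, and $\theta_\mu=\partial S/\partial X^\mu$. The line element is \cite{Rupp95}
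\begin{equation} dl^2=g_{\mu\nu}dX^\mu dX^\nu=-d\theta_\mu\,dX^\mu,\qquad g_{\mu\nu}=-\frac{\partial^2S}{\partial X^\mu\partial X^\nu}.\label{metric}\end{equation}
Let $t$ be the symmetric tensor whose components in these coordinates are the third derivatives of $S$.

I will use mixed coordinates, a standard device in information geometry \cite{Amari}. Replace some of the variables, $X^A$, by their conjugates $\theta_A$, keep the others, $X^i$, and set $\psi=S-\theta_AX^A$. With subscripts on potentials denoting derivatives, $X^A=-\psi_A$ and $\theta_i=\psi_i$. The cross terms in Eq.~(\ref{metric}) cancel, leaving
\begin{equation} dl^2=\psi_{AB}\,d\theta_Ad\theta_B-\psi_{ij}\,dX^idX^j.\label{mixed}\end{equation}
Along any curve, $t(\dot X,\dot X,\dot X)=\ddot\theta_\mu\dot X^\mu-\dot\theta_\mu\ddot X^\mu$. On a straight line in the mixed coordinates, the right side is the third derivative of $\psi$ along the line. Hence, the components of $t$ in mixed coordinates are the third derivatives of $\psi$.

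\subsection{Thermodynamic curvature}

The curvature scalar of a Hessian metric is \cite{Rupp08}
\begin{equation} R=\tfrac14\left(t^\mu{}_{\mu\rho}\,t_\nu{}^{\nu\rho}-t_{\mu\nu\rho}\,t^{\mu\nu\rho}\right).\label{hess}\end{equation}
Take a basis $e_0,e_1,\dots,e_m$, with $m=n-1$ and $e_0$ orthogonal to the rest. Define
\begin{equation} w=g_{00},\quad h_{ij}=g_{ij},\quad B^i{}_j=h^{ik}t_{0kj},\quad v_i=t_{00i}/w,\quad \tau_k=h^{ij}t_{ijk}.\end{equation}
The trace of $t$ has components $t_{000}/w+\tr B$ and $v_i+\tau_i$, while
\[ t_{\mu\nu\rho}t^{\mu\nu\rho}=t_{000}^2/w^3+3v_iv^i+3\tr(B^2)/w+t_{ijk}t^{ijk}.\]
The terms in $t_{000}^2$ cancel in Eq.~(\ref{hess}), and
\begin{equation} R=\frac{t_{000}\tr B}{2w^2}+\frac{(\tr B)^2-3\tr(B^2)}{4w}-\frac12v^i(v_i-\tau_i)+R_h,\label{block}\end{equation}
where $R_h=(\tau_i\tau^i-t_{ijk}t^{ijk})/4$.

If just one variable is transformed, to $\theta$, the coordinate basis has the required orthogonality, with $w=\psi_{\theta\theta}$ and $h_{ij}=-\psi_{ij}$. Writing $A=h^{-1}\partial_\theta h=-B$ gives
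\begin{equation}\begin{split} R={}&\frac{(\tr A)^2-3\tr(A^2)-2(\tr A)\,\partial_\theta\ln|w|}{4w}\\ &-\frac12h^{ij}\,\partial_i\ln|w|\;\partial_j\ln|w\det h|+R_h.\end{split}\label{one}\end{equation}

\subsection{Background on the divergences of $R$}

The location of the divergences is well understood. They were connected to extremality and to changes of stability by Cai and Cho \cite{Cai}, \r{A}man {\it et al.} \cite{Aman03}, and Dolan \cite{Dolan}, among others. Sahay \cite{Sahay} treated restricted fluctuations in general. Zhang {\it et al.} \cite{Zhang} recently identified the divergences of a normalized curvature with spinodal and critical points.

A universal amplitude is known at van der Waals type critical points, for $R$ multiplied by a constant or vanishing heat capacity \cite{Wei,Hu}. That is a different singularity from the two considered here. At the extremal limit, the closest results I know are those of Refs.~\cite{Rupp08,RS,Rupp07}. Singh {\it et al.} \cite{Singh} studied low temperature curvature for charged black holes with AdS$_2$ horizons, including quantum corrections. Ong \cite{Ong} related $RC_J$ for the Kerr black hole to the shape of its horizon.

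The three-dimensional Kerr-Newman curvature was evaluated in Refs.~\cite{Aman03,Mirza,Rupp08}. Its expression has been regarded as complicated \cite{Aman15}, and Ref.~\cite{Rupp08} displayed its positivity with a graph.

\section{CURVATURE AT THE BOUNDARIES OF STATE SPACE}

I now derive Eqs.~(\ref{law1}) and (\ref{law2}). Unless stated otherwise, the fluctuating variables are the energy $M$ and $m$ charges $X=(X^1,\dots,X^m)$.

\subsection{The extremal limit}

Let $M(S,X)$ be smooth near a state with $T=M_S=0$ and $M_{SS}\neq0$. By the implicit function theorem, the free energy $F=M-TS$ is smooth in $(T,X)$, with
\begin{equation} F=M_0(X)-TS_0(X)+O(T^2),\qquad C=\frac{T}{M_{SS}}.\label{F}\end{equation}
Here, $M_0$ and $S_0$ are the extremal mass and entropy. All I use below is that $F$ is smooth up to $T=0$, and that $C/T$ is nonzero there.

Let $r$ be the rank of the Hessian $M_0''$ at the state in question. If $r=m$, nothing more is assumed. If $r<m$, I assume:

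\medskip\noindent
(i) $S_0''$ is nondegenerate on the null space of $M_0''$;

\noindent
(ii) $M_0'''(\xi,\xi',\cdot)=0$ for all $\xi,\xi'$ in this null space.

\medskip\noindent
Condition (ii) is often automatic. If the rank is locally constant, it follows on differentiating $M_0''\xi=0$ for a smooth null field $\xi$, and contracting with $\xi'$. It also holds if all nearby low temperature states are stable. Then $M_0''(\xi,\xi)\geq0$ has a minimum at the given state, so its gradient vanishes.

Apply Eq.~(\ref{one}) with $\theta=\beta=1/T$ and $\psi=-\beta F$, so that $w=T^2C$ and $h_{ij}=\beta F_{ij}$. Set ${\cal A}=\beta A$ and $p=\partial\ln|C|/\partial\ln T$. Then, exactly,
\begin{equation} RC=\tfrac14\left[(\tr{\cal A})^2-3\tr({\cal A}^2)+2(2+p)\tr{\cal A}\right]+CZ,\label{exact}\end{equation}
where $Z$ is the second line of Eq.~(\ref{one}).

Choose the axes of $X$ so that the last $m-r$ span the null space. Multiply the first $r$ basis vectors by $\sqrt T$. Let $E$ be the nonsingular block of $M_0''$, and $E'$ the restriction of $-S_0''$ to the null space. In the original basis, $h=\beta M_0''-S_0''+O(T)$ and $\beta\partial_\beta h=\beta M_0''+O(T)$. In the rescaled basis, therefore,
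\begin{equation} h=\begin{pmatrix}E+O(T)&O(\sqrt T)\\O(\sqrt T)&E'+O(T)\end{pmatrix},\qquad \beta\partial_\beta h=\begin{pmatrix}E&0\\0&0\end{pmatrix}+O(T).\end{equation}
By (i), $h^{-1}$ is bounded, and
\begin{equation} {\cal A}=\begin{pmatrix}1+O(T)&O(T)\\O(\sqrt T)&O(T)\end{pmatrix}.\end{equation}
Both $\tr{\cal A}$ and $\tr({\cal A}^2)$ are thus $r+O(T)$.

It remains to bound $Z$. Before rescaling, $t_{ijk}=-\beta(M_0)_{ijk}+O(1)$. If at least two indices are among the first $r$, rescaling removes the factor $\beta$. Otherwise, the term in $\beta$ vanishes by (ii). Hence $t_{ijk}$, $\tau_i=-\partial_i\ln|\det h|$, and $R_h$ are bounded in the rescaled basis. So is $\partial_i\ln|w|=\partial_i\ln|C/T|$. It follows that $CZ=O(T)$.

Since $p=1+O(T)$, Eq.~(\ref{exact}) becomes $RC=(r^2-3r+6r)/4+O(T)$ at fixed $X$. This is Eq.~(\ref{law1}). Where the rank is locally constant the estimates are locally uniform, and the path of approach does not matter.

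The possible limits are $0,1,\frac52,\frac92,7,\dots$ For $r=0$, $R$ stays bounded. For the generic case $r=n-1$,
\begin{equation} R\simeq\frac{c}{T},\qquad c=\frac{(n-1)(n+2)}{4}\,M_{SS}\big|_{T=0}.\label{c}\end{equation}

The law extends to fluctuations at fixed $M$. Pick a charge $Y$ with $M_Y\neq0$, choosing its sign so that $M_Y<0$. Solve for $Y$ as a function of $S$ and the other charges, and let it play the role of the energy. The new temperature is $Y_S=-T/M_Y$, and the new heat capacity is $Y_S/Y_{SS}=C+O(T^2)$. The derivation then applies unchanged. In either case, $r$ is the number of nonzero principal curvatures of the extremal surface in the space of the fluctuating variables.

Other low temperature exponents are covered too. Suppose that, as $T\to0$, $F_{ij}$ has an invertible limit, $T\partial_TF_{ij}$ and $TC$ vanish, $F_{ijk}$ and $\partial_i\ln|C|$ are bounded, and $p\to p_0$. Then ${\cal A}\to1$ and $Z=O(T)$, and Eq.~(\ref{exact}) gives
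\begin{equation} RC\to\tfrac14(n-1)(n+2p_0).\label{genp}\end{equation}

\subsection{The limit of stability}

Now transform all the variables, to get $\phi(\theta)=S-\theta_\mu X^\mu$. The components of $g$ and $t$ are the second and third derivatives of $\phi$. Let the boundary be $u(\theta)=0$, with $u$ smooth, $du\neq0$, and $u>0$ on the side considered. Suppose that
\begin{equation} \phi=\phi_{\rm reg}+\phi_{\rm s}\,u^{2-\alpha},\qquad 0<\alpha<1,\label{form}\end{equation}
where $\phi_{\rm reg}$ and $\phi_{\rm s}\neq0$ are smooth up to the boundary. The singular term does not contribute to $X^\mu$ on the boundary. The line element $\gamma$ along the boundary is thus the restriction of $\phi_{\rm reg}''$. I assume that $\gamma$ is nondegenerate.

At a given state near the boundary, rotate the $\theta$ axes so that $u_i=0$ for $i=1,\dots,m$. With $k=(2-\alpha)(1-\alpha)\phi_{\rm s}$, differentiation gives
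\begin{equation}\begin{aligned}
\phi_{00}&=ku_0^2\,u^{-\alpha}+O(1), & \phi_{000}&=-\alpha ku_0^3\,u^{-1-\alpha}+O(u^{-\alpha}),\\
\phi_{0i}&=O(1), & \phi_{00i}&=O(u^{-\alpha}),\\
\phi_{ij}&=\gamma_{ij}+O(u^{1-\alpha}), & \phi_{0ij}&=ku_0u_{ij}\,u^{-\alpha}+O(1),
\end{aligned}\label{orders}\end{equation}
and $\phi_{ijk}=O(1)$.

Take $e_i=\partial_i$ and $e_0=\partial_0-h^{ij}\phi_{0j}\partial_i$, with $h_{ij}=\phi_{ij}$. The shift in $e_0$ is bounded, so $w$ and the components of $t$ obey the same estimates as their counterparts in Eq.~(\ref{orders}). The second term of Eq.~(\ref{block}) is then $O(u^{-\alpha})$, and the last two are bounded. The first term dominates, and in it $k$ and $u_0$ cancel:
\begin{equation} R=-\frac{\alpha}{2}\,\frac{\gamma^{ij}u_{ij}}{u}+O\!\left(u^{-\alpha}+u^{\alpha-1}\right).\label{ulaw}\end{equation}
The leading divergence is independent of the amplitude $\phi_{\rm s}$.

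To pass to the usual phase diagram, write $\theta=(\beta,-\eta)$, with $\eta=\beta\Phi$. Choose
\[ u=\pm\beta\,[T-T_c(\Phi)]=\pm[1-\beta\,T_c(\eta/\beta)].\]
The Hessian of $\beta T_c(\eta/\beta)$ with respect to $(\beta,\eta)$ is the quadratic form $\beta\,(T_c)_{ij}\,d\Phi_id\Phi_j$. Equation (\ref{ulaw}) then yields Eq.~(\ref{law2}).

I next show that a generic black hole stability limit has the form of Eq.~(\ref{form}), with $\alpha=1/2$. Let $H(S,\Phi)=M-\Phi_iX^i$ be analytic, with invertible adiabatic susceptibility $\chi_{ij}=(\partial X^i/\partial\Phi_j)_S=-H_{ij}$. Then $T=H_S$, and
\begin{equation} dl^2=\frac{dT\,dS+d\Phi_i\,dX^i}{T}=\frac{H_{SS}\,dS^2+\chi_{ij}\,d\Phi_id\Phi_j}{T}.\label{SPhi}\end{equation}
The heat capacity $C_\Phi=T/H_{SS}$ diverges where $H_{SS}=0$, and there $\gamma=\chi/T$.

Assume $T>0$ and $H_{SSS}\neq0$ at such a state. We may then replace $S$ by an analytic coordinate $\sigma$, with $T-T_c(\Phi)=\pm\sigma^2$. The Gibbs energy $G=H-TS$ satisfies $\partial G/\partial\sigma=\mp2\sigma S$. Its even part in $\sigma$ is analytic in $(T,\Phi)$. Its odd part is $\sigma^3$ times an analytic function of $(T,\Phi)$, equal on the boundary to $\mp\frac23\partial S/\partial\sigma\neq0$. Thus $\phi=-G/T$ has the required form on both branches, $\sigma>0$ and $\sigma<0$.

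For $n=2$, the result is
\begin{equation} R=\frac{T_c}{4\chi}\,\frac{T_c''(\Phi)}{T-T_c}+O\!\left(|T-T_c|^{-1/2}\right).\label{fold}\end{equation}
With $\chi>0$ and $T_c''\neq0$, {\it $R\to+\infty$ where the stable region of the $(T,\Phi)$ plane is locally convex, and $R\to-\infty$ where it is locally concave.} In both cases $|R|$ grows as $C_\Phi^2$.

\section{KERR-NEWMAN THERMODYNAMIC CURVATURE}

I take the four geometries of \cite{Rupp08} in turn, using the normalization\footnote{The physical entropy is $\pi S/L_p^2$, with $L_p$ the Planck length. To get the $R$ of \cite{Rupp08}, multiply mine by $L_p^2/\pi$. The product $RC$ is unaffected.}
\begin{equation} S=2M^2-Q^2+2\sqrt{W^2-J^2},\qquad W=M\sqrt{M^2-Q^2}.\label{KN}\end{equation}
Define $a=J^2/M^4$, $b=Q^2/M^2$, and $K=\sqrt{1-a-b}$. The extremal surface is $K=0$, or $|J|=W(M,Q)$. Near it, $C=C_{J,Q}\simeq2KM^2$.

Inverting Eq.~(\ref{KN}) gives $M^2=[(S+Q^2)^2+4J^2]/4S$. With $x=Q^2/S$ and $\tan\vartheta=2J/(S+Q^2)$, the temperature, angular velocity, and electric potential are
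\begin{equation} T=\frac{2\cos^2\vartheta-1-x}{4\sqrt S\cos\vartheta},\qquad\Omega=\frac{\sin\vartheta}{\sqrt S},\qquad\Phi=\frac{Q\cos\vartheta}{\sqrt S}.\label{TOP}\end{equation}
At extremality, $M_{SS}=1/[4M^3(1+a)]\neq0$. Also, $M_{JJ}$ and $M_{QQ}$ are always positive, so $\chi>0$ in Secs.~4.3 and 4.4. By Eq.~(\ref{SPhi}), a state in those geometries is stable exactly when $T$ increases with $S$ at fixed potential.

\subsection{$(M,J,Q)$ fluctuating}

Transforming $J$ in Eq.~(\ref{one}) makes this case tractable. Define
\begin{equation} P_0=(1-b)(2+b),\qquad P_1=(4-3b)K,\qquad P_2=2(1-b)K^2,\end{equation}
and $P=P_0+P_1+P_2$. I show in the Appendix that
\begin{equation}\begin{split} M^2R={}&\frac{a\left[5P_0^2+8P_0P_1+2P_1^2+3P_2(3P_0+P_1)\right]}{4K(1-b)P^2}+\frac{K[(2-b)K+2+b]}{2P}\\ &+\frac{b^2K^2\left[2K+(1-b)(4-b-2K^2)\right]}{4(1-b)P^2}.\end{split}\label{R3}\end{equation}
In the physical regime, $0\leq b<1$ and $0<K\leq1$. Each term is then nonnegative, and the second is positive. This proves that $R>0$ everywhere.

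For $J\neq0$, the extremal surface has $\det W''=-(2+b)/(1-b)\neq0$. Hence $r=2$, and
\begin{equation} RC_{J,Q}\to\tfrac52.\end{equation}
Near $J=0$, we have $M_0=|Q|+J^2/(2|Q|^3)+O(J^4)$ and $S_0=\sqrt{Q^4+4J^2}$. At $J=0$, then, $r=1$, conditions (i) and (ii) hold, and $RC_{J,Q}\to1$.

Equation (\ref{R3}) confirms both limits. It gives $M^2R\simeq5/(4K)$ as $K\to0$ with $J\neq0$, and $M^2R=(K^2-K+2)/[4K(1+K)]$ for $J=0$.

\subsection{$(J,Q)$ fluctuating, $M$ fixed}

The extremal curve is the ellipse $J^2+M^2Q^2=M^4$. It has $r=1$ at every point, which accounts for the limit $RC_{J,Q}\to1$. This geometry has no other limit of stability \cite{Rupp08}.

\subsection{$(M,Q)$ fluctuating, $J$ fixed}

For $J=0$ the extremal curve is straight, and $r=0$. This agrees with the flat Reissner-Nordstr\"om geometry \cite{Aman03}. For $J\neq0$ it is a level curve of $W$. Since $W$ is homogeneous of degree two, the curvature of this curve is proportional to $W\det W''\neq0$. Hence $r=1$.

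For the limit of stability, take $J>0$ and $Q\geq0$, and let $z=2\cos^2\vartheta$. Equation (\ref{TOP}) becomes
\begin{equation} T=\frac{(1+x)^{1/2}(2-z)^{1/4}(z-1-x)}{4\sqrt J\,z^{3/4}},\qquad\Phi^2=\frac{xz}{2},\end{equation}
with physical range $1+x<z<2$. At fixed $\Phi$, the entropy $S=2J/[(1+x)\tan\vartheta]$ increases with $z$, and
\begin{equation} z\left(\frac{\partial\ln T}{\partial z}\right)_\Phi=-\frac{f}{2(2-z)(1+x)(z-1-x)},\end{equation}
where
\begin{equation} f=z^2+2x(2x+3)z-3(1+x)(1+3x).\end{equation}
For each $\Phi<1$, $T$ vanishes at both ends of the physical interval. Also,
\[ z\,(\partial f/\partial z)_\Phi=2z^2+2x^2(9-2z)+12x>0.\]
Thus $T$ has a single stationary point, a nondegenerate maximum $T_c(\Phi)$, where $C_{J,\Phi}$ diverges. Equation (\ref{fold}) applies, with $T<T_c$.

The boundary $f=0$ is
\begin{equation} z=d-x(2x+3),\qquad d=\sqrt{4x^4+12x^3+18x^2+12x+3},\label{curve}\end{equation}
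for $0\leq x<1$. Along it, $z'=dz/dx=[x+(4x+3)(2-z)]/d>0$. So $z$ rises from $\sqrt3$ to 2, and $\Phi$ rises from 0 to 1. Since $T$ is stationary in $z$, we may differentiate at fixed $z$ to find
\begin{equation} -T_c'(\Phi)=\frac{1}{2\sqrt{2J}}\left(\frac{x}{1+x}\right)^{1/2}\frac{(2-z)^{1/4}(3+3x-z)}{z^{5/4}}.\label{slope}\end{equation}
This is positive for $0<x<1$ and vanishes at {\it both} ends. Therefore, $T_c''$ must change sign.

In the Appendix I show that it does so exactly once, at $x\approx0.745$, where
\begin{equation} \Phi=\Phi_*\approx0.854,\qquad Q/M\approx0.979,\qquad J/M^2\approx0.164.\end{equation}
By Eq.~(\ref{fold}), on approaching the curve of diverging $C_{J,\Phi}$ from either side,
\begin{equation} R\to\begin{cases}+\infty,&|\Phi|<\Phi_*,\\ -\infty,&\Phi_*<|\Phi|<1.\end{cases}\label{sign}\end{equation}
In particular, $R$ is unbounded below on the stable states.

Reference \cite{Rupp08} noticed negative $R$ near $|Q|=M$, but placed it entirely outside the stable regime. The divergence was reported as positive there, and again in \cite{RS}. The algebraic expression for $R$ in \cite{Rupp08} does, however, agree with Eq.~(\ref{sign}). Keeping the leading terms of its numerator and denominator for small $a$ and $K$ gives
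\begin{equation} M^2R\simeq-\frac{9a\,(K-4a)}{2K(6a-K)^2},\end{equation}
with stability for $K<6a$. The thin wedge $4a<K<6a$ is stable and has $R<0$.

For a definite example, take $J/M^2=0.1$ and $K=0.05$. The unexpanded expressions of \cite{Rupp08} give $+0.0039$ for the numerator of the stability determinant, so the state is stable. They give $R\approx-149\,(M_p/M)^2$ in the units of that paper, with $M_p$ the Planck mass.

\subsection{$(M,J)$ fluctuating, $Q$ fixed}

The extremal curve has $W_{MM}\propto2-3b$, so $r=1$ except at $b=2/3$. At that inflection point $r=0$, but (ii) fails. The expression in \cite{Rupp08} gives $M^2R\simeq3/K$ there at fixed $J$, or $RC_{J,Q}\to6$. Condition (ii) therefore cannot be dropped.

For the limit of stability, take $Q>0$ and let $\nu=Q\Omega$. By Eq.~(\ref{TOP}), $x=\Phi^2+\nu^2$, and
\begin{equation} 4QT=\Phi-\frac{\nu^2}{\Phi}-\frac{x^2}{\Phi}.\end{equation}
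For $\Phi>0$, the function $\nu^2/\Phi$ is convex in $(\Phi,\nu)$. The Hessian of $x^2/\Phi$ is
\[ \frac{2}{\Phi}\left(dx-\frac{x}{\Phi}\,d\Phi\right)^2+\frac{4x}{\Phi}\left(d\Phi^2+d\nu^2\right),\]
which is positive definite. Hence $T(\Phi,\nu)$ has a negative definite Hessian.

At fixed $\Omega$, the entropy $S=Q^2/x$ decreases with $\Phi$. So $T$ again has a single nondegenerate maximum $T_c(\Omega)$, where $C_{\Omega,Q}$ diverges, and
\begin{equation} T_c''(\Omega)=Q^2\left(T_{\nu\nu}-T_{\nu\Phi}^2/T_{\Phi\Phi}\right)<0.\end{equation}
By Eq.~(\ref{fold}), $R\to+\infty$ along this entire curve, as reported in \cite{Rupp08}.

\section{DISCUSSION}

I now compare the two laws with other black holes and with ordinary thermodynamics.

\subsection{Curvature for other extremal black holes}

For $n=2$ and $M_0''\neq0$, Eq.~(\ref{c}) says that the coefficient fitted by Ruppeiner and Sturzu \cite{RS} is just the extremal value of $M_{SS}$. Table I compares this with five of their published fits.

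\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|r|r}
\hline\hline
System & $c=M_{SS}$ & $M$ & $\log_{10}c$ & Fit \cite{RS}\\
\hline
Kerr-Newman, $Q=0.4$ & $1/[4M^3(1+a)]$ & 1 & $-0.8669$ & $-0.8669$\\
Kerr-Newman, $J=0.7$ & $1/[4M^3(1+a)]$ & 1 & $-0.7752$ & $-0.7753$\\
Kerr, five dimensions & $9/(32M^2)$ & 1 & $-0.5509$ & $-0.5509$\\
Charged AdS, $\Lambda=-0.1$ & $(1-2\Lambda S_0)/(4S_0^{3/2})$ & 1 & $-0.4557$ & $-0.4557$\\
Tidal charged & $1/(4M^3)$ & 0.6 & $0.0635$ & $0.0635$\\
\hline\hline
\end{tabular}

\medskip
\parbox{0.95\textwidth}{Table I. The coefficient in $R\simeq c/T$. The last column gives the fitted $\log_{10}|c|$. The last three systems have $M=\frac34(S^2+4J^2)^{1/3}$, $M=\frac12\sqrt S\,(1-\Lambda S/3+Q^2/S)$, and $M=(S+q)/(2\sqrt S)$, respectively.}
\end{table}

The one negative $c$ in \cite{RS} was for the tidal charged black hole \cite{Gergely}, with mass and tidal charge $q$ fluctuating. It has $M_0=\sqrt q$, so $r=1$, and $M_{SS}=1/(4M^3)>0$. The fitted magnitude agrees, but in Weinberg's convention the sign must be positive. I suspect that the reported sign arose in converting between conventions.

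\subsection{Curvature in ordinary systems at low temperature}

The Sommerfeld expansion puts the ideal Fermi gas in the form of Eq.~(\ref{F}), with $M_0''=\partial\mu/\partial N>0$. Here, $\mu$ is the chemical potential and $N$ the particle number. Thus $RC\to1$ in every spatial dimension.

The same holds for any other system with a smooth free energy, a finite nonzero compressibility, and $C\propto T$. A compressible system with a phonon heat capacity, $p_0=3$, has instead $RC\to2$ under the conditions of Eq.~(\ref{genp}), and $R$ is again positive. Neither the positive sign nor the limit 1 can then identify the statistics or the dimension of the constituents.

For $r>0$, Eq.~(\ref{law1}) also shows that the physical $R$ reaches order unity only when $C$ falls to order $k_B$. This is where the classical thermodynamics of a near-extremal black hole is expected to fail \cite{Preskill}. My black hole results concern the classical equation of state.

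\subsection{A model with both divergences}

Equation (\ref{ulaw}) suggests where to look for $R\to+\infty$ at nonzero $T$. By H\"older's inequality, the set of $\theta$ on which a grand partition sum converges is convex. A singularity of the form of Eq.~(\ref{form}) at a curved edge of this set, with positive definite $\gamma$, must then give $R\to+\infty$.

Consider a ring of $\ell$ sites with unit spacing, exchanging energy and a conserved charge with its environment. It carries three independent components. The first is a free boson field, with energy $\sum_{k\neq0}|k|\,n_k+N_1^2/(2\kappa\ell)$. Here, the $n_k$ are occupation numbers, $N_1$ is the field's integer charge, and $\kappa>0$. The second is one free two-state spin per site.

The third is a gas of treelike clusters, in the manner of Flory and Stockmayer \cite{Stock}. Each site holds any number of classical monomers, of energy $\epsilon>0$ and charge $\pm1$, bonded in any way which forms no loops. There are $j^{j-2}$ trees on $j$ labeled monomers.

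With $\eta=\beta\mu$ and $\ell\to\infty$, the potential per site is
\begin{equation} \frac{\phi}{\ell}=\frac{\pi}{6\beta}+\frac{\kappa\eta^2}{2\beta}+\ln2+\sum_{j\geq1}\frac{j^{j-2}}{j!}\,\zeta^j,\qquad\zeta=2e^{-\beta\epsilon}\cosh\eta.\label{model}\end{equation}
The sum converges for $\zeta\leq1/e$. It equals $\rho-\rho^2/2$, where $\rho e^{-\rho}=\zeta$ and $\rho\leq1$ \cite{Corless}. For each $|\mu|<\epsilon$, $\zeta$ rises from 0 to 2 with $T$. The stable states thus fill a dome $0<T<T_c(\mu)$, as they do for the black hole at fixed $Q$.

As $T\to0$, the sum and all its derivatives are exponentially small. Apart from such terms, the free energy at total charge $N$ is
\[ F=\frac{N^2}{2\kappa\ell}-\ell T\ln2-\frac{\pi\ell T^2}{6}.\]
Hence $C\propto T$ and $RC\to1$. The spins supply a residual entropy, which the black hole has and the Fermi gas lacks.

At $T_c$, take $u=\beta\epsilon-1-\ln(2\cosh\eta)=\rho-1-\ln\rho$. Then $\rho$ is analytic in $\sqrt u$, and the sum is $\frac12-u+\frac{2\sqrt2}{3}u^{3/2}+\cdots$. Equation (\ref{form}) holds with $\alpha=1/2$. Along the boundary, $dl^2=\ell\hat\gamma\,d\eta^2$, with
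\begin{equation} \hat\gamma=\frac{1}{\cosh^2\eta}+\frac{\pi\tanh^2\eta}{3\beta^3\epsilon^2}+\frac{\kappa}{\beta}\left(1-\frac{\eta\tanh\eta}{\beta\epsilon}\right)^2>0.\end{equation}
By Eq.~(\ref{ulaw}),
\begin{equation} R\simeq\frac{1}{4\ell\hat\gamma\,u\cosh^2\eta}\to+\infty\end{equation}
along the whole boundary, while the heat capacity at constant $\mu$ diverges as $(T_c-T)^{-1/2}$.

This model has no fermions. Yet it shares with the $(M,J)$ geometry the signs and exponents of both divergences, and the limit of $RC$. I do not propose it as a microscopic theory of black holes, and it does not reproduce the full equation of state. At fixed $J$ there is an obstruction to any such construction. The stable region is not convex in $\theta$, so it is not the region of convergence of any grand partition sum.

A positive divergence at nonzero $T$ was seen earlier on one side of the critical line of the kagome Ising model, with a negative one on the other side \cite{Talaei,Rupp14}. Equation (\ref{law2}) shows the same reversal across a line. However, the Ising singularity is logarithmic, and lies outside my derivation.

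\section{CONCLUSIONS}

I have obtained four results for the curvature of the entropy metric.

First, $RC\to r(r+3)/4$ at the extremal limit, under the conditions of Sec.~3.1. This extends the Kerr-Newman product rule to general equations of state and any number of charges. It determines the coefficients previously found by fitting, and removes the tidal charged exception to their sign.

Second, the leading divergence of $R$ at a limit of stability is fixed by the exponent $\alpha$, the bending of the phase boundary, and the metric along it.

Third, the Kerr-Newman $R$ is positive everywhere when all three variables fluctuate. At fixed $J$, however, it diverges to $-\infty$ through stable states for $\Phi_*<|\Phi|<1$.

Fourth, a solvable model without fermions has both positive divergences found at fixed $Q$. These divergences constrain the thermodynamics of a microscopic model, but they do not determine the statistics of its constituents.

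\section{APPENDIX: ALGEBRAIC DETAILS}

\subsection{The three-dimensional curvature}

Let $\omega=\partial S/\partial J$ and $\lambda=\sqrt{4+\omega^2}$. Equation (\ref{KN}) gives
\begin{equation} \psi=S-\omega J=2M^2-Q^2+\lambda W.\end{equation}
In Eq.~(\ref{one}), then, $w=4W/\lambda^3$ and $h=-[\mathrm{diag}(4,-2)+\lambda W'']$. Set $M=1$ after differentiating, and let $y=\sqrt{1-b}$. Then $W=y$, $\lambda=2y/K$, and
\begin{equation} \nabla W=\frac1y\begin{pmatrix}2-b\\-Q\end{pmatrix},\qquad W''=\frac{1}{y^3}\begin{pmatrix}2-3b&Q^3\\Q^3&-1\end{pmatrix}.\end{equation}
It follows that
\begin{equation} \Delta\equiv-\det h=8+\frac{8-6b}{y^3}\,\lambda+\frac{2+b}{y^2}\,\lambda^2=\frac{4(P_2+P_1+P_0)}{K^2y^2},\end{equation}
with the three terms corresponding in order.

For the first term of Eq.~(\ref{one}), let $s=d\ln\lambda/d\omega$. Then
\begin{equation} \tr A=s\,\frac{P_1+2P_0}{P},\quad\det A=s^2\frac{P_0}{P},\quad\partial_\omega\ln w=-3s,\quad\frac{s^2}{4w}=\frac{a}{8Ky^2}.\end{equation}
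A $2\times2$ matrix obeys $(\tr A)^2-3\tr(A^2)=6\det A-2(\tr A)^2$. Substitution gives the first term of Eq.~(\ref{R3}).

The second term of Eq.~(\ref{one}) is $V[\ln(W\Delta)]/(2y)$, where $V$ is the vector field
\begin{equation} V=-h^{-1}\nabla W=\frac{1}{\Delta}\left\{\left[\frac{2(2-b)}{y}+\frac{(2+b)\lambda}{y^2}\right]{\cal E}+\frac{4b^2}{y}\,\partial_b\right\}.\end{equation}
Here, ${\cal E}=M\partial_M+Q\partial_Q$, and $\partial_b$ is taken at fixed $M$ and $\lambda$. Homogeneity gives ${\cal E}\ln(W\Delta)=2$, and
\begin{equation} \partial_b\ln(y\Delta)=\frac{2K+y^2(4-b-2K^2)}{2y^2P}.\end{equation}
These yield the other two terms of Eq.~(\ref{R3}).

Finally, $\psi$ is homogeneous of degree two in $(M,Q)$, so $t_{ijk}{\cal E}^k=0$. In two dimensions this makes $t_{ijk}$ the cube of a single covector, and $R_h=0$.

\subsection{The inflection point}

On the curve of Eq.~(\ref{curve}), rationalizing the denominators gives
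\begin{equation}\begin{aligned}
\frac{z'}{z}&=\frac{(3x+2)d-(6x^3+12x^2+10x+3)}{d(1+x)(1+3x)},\\
\frac{z'}{2-z}&=\frac{xd+3+6x-2x^3}{d(1-x^2)},\\
\frac{3-z'}{3+3x-z}&=\frac{(3x+2)d-(2x^3+2x^2+x)}{d(1+x)(1+2x)}.
\end{aligned}\end{equation}
Add these with weights $-\frac54$, $-\frac14$, and 1, and include $1/[2x(1+x)]$. The sum is the logarithmic $x$ derivative of Eq.~(\ref{slope}), and equals
\begin{equation} \frac{p_1d+2xp_2}{2x(1-x^2)(1+2x)(1+3x)\,d},\label{logder}\end{equation}
where
\begin{equation}\begin{aligned} p_1&=1+3x+2x^2-6x^3-6x^4,\\ p_2&=3+10x+4x^2-14x^3-18x^4-6x^5.\end{aligned}\end{equation}
Thus $-T_c''$ has the sign of
\begin{equation} \frac{d}{x}\,\frac{p_1}{x^3}+2\,\frac{p_2}{x^3}.\label{signfn}\end{equation}

Both $p_1/x^3$ and $p_2/x^3$ decrease strictly for $x>0$, as may be seen term by term. Their zeros satisfy $0.746<x_1<0.747$ and $0.744<x_2<0.745$, respectively. For $x\geq x_1$, expression (\ref{signfn}) is therefore negative.

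For $x<x_1$, $p_1$ is positive. Also, $d/x$ decreases, because
\[ (d^2/x^2)'=8x+12-12/x^2-6/x^3<0\]
for $x\leq3/4$. Expression (\ref{signfn}) then decreases strictly from $+\infty$, and has exactly one zero. The numerator of Eq.~(\ref{logder}) is about $0.023$ at $x=0.745$, and about $-0.121$ at $x=0.746$, which locates this zero. At the end point $\Phi=0$, Eq.~(\ref{slope}) vanishes linearly in $\Phi$, so $T_c''(0)<0$ as well.

\end{document}
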